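\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]

\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathcal P}
\newcommand{\Fp}{\mathfrak p}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{On cleanness of separative exchange rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16U99, 16E50; Secondary 16S88, 19B10, 46H10}
\keywords{Clean rings; Exchange rings; Stable range one; Separativity; Leavitt path algebras}

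\begin{abstract}
A ring is \textit{clean} if each of its elements is an idempotent plus a unit. Clean rings are exchange rings, but not conversely, and it has been asked whether every exchange ring of stable range one is clean. We answer this question affirmatively. More generally, we characterize the clean elements of every separative exchange ring: the only obstruction is an index in the $K_0$-group of an ideal attached to the element. It follows that all purely infinite simple rings and all separative exchange complex Banach algebras are clean, and that a unital Leavitt path algebra is clean if and only if its graph satisfies Condition (K).
\end{abstract}

\maketitle

\section{Introduction}

Exchange rings come from the work of Crawley and J\'onsson \cite{CJ64} and Warfield \cite{W72} on refinements of direct sum decompositions. They have a simple description in terms of elements \cite{N77}. An element $a$ of a unital ring $R$ is \textit{suitable} if there is an idempotent $f\in aR$ with $1-f\in(1-a)R$, and $R$ is an \textit{exchange ring} if all its elements are suitable. Examples include von Neumann regular rings, semiperfect rings, C$^*$-algebras of real rank zero \cite{AGOP98} and purely infinite simple rings \cite{A04}. Nicholson \cite{N77} observed that the following condition implies the exchange property.

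\begin{definition}
An element $a$ of a unital ring is \textit{clean} if $a-p$ is a unit for some idempotent $p$. A ring is \textit{clean} if all its elements are.
\end{definition}

The converse has been established one class at a time: for exchange rings with central idempotents \cite{N77}, unit-regular rings \cite{CY94,CK01}, strongly $\pi$-regular rings \cite{N99} and endomorphism rings of continuous modules \cite{CKLNZ06}. Cui, Huang, Wu, Yuan and Zhang \cite{CHWYZ22} proved it for finite von Neumann algebras and separable infinite factors. Very recently, Cui, Ma and Yuan \cite{CMY26} used positivity to prove it for all C$^*$-algebras of real rank zero. On the other hand, a regular ring constructed by Bergman is not clean; see \cite[Example 1]{H77}, \cite{CY94} and \cite[Example 3.1]{S12}. Nielsen and \v{S}ter \cite{NS18} remark that the other known counterexamples all appear to derive from this one.

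Recall that $R$ has \textit{stable range one} if $aR+bR=R$ implies that $a+bp$ is a unit for some $p\in R$. If $p$ can always be taken to be an idempotent, $R$ has \textit{idempotent stable range one} \cite{C99}. A regular ring has stable range one exactly when it is unit-regular. This leads to the following question, which is recorded by C\u{a}lug\u{a}reanu and Pop \cite[Section 4]{CP20}.

\begin{question}\label{q:sr1}
Is every exchange ring of stable range one clean?
\end{question}

Chen \cite{C07} obtained clean decompositions for the \emph{regular} elements of such rings. Wang, Chen, Khurana and Lam \cite{WCKL12} proved that regular elements are clean in every ring of stable range one, and that unit-regular rings have idempotent stable range one. In the opposite direction, a suitable element satisfying the element-wise stable range one condition need not be clean \cite{CP20}. Our first result answers Question \ref{q:sr1}.

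\begin{theorem}\label{thm:sr1}
A unital ring is an exchange ring of stable range one if and only if it has idempotent stable range one. In particular, every exchange ring of stable range one is clean. Moreover, in any ring of stable range one, every suitable element is clean.
\end{theorem}

We then turn to the general problem of deciding which exchange rings are clean. We solve it under a weak cancellation hypothesis, which was introduced for exchange rings by Ara, Goodearl, O'Meara and Pardo \cite{AGOP98}.

\begin{definition}
A ring is \textit{separative} if $X\oplus X\cong X\oplus Y\cong Y\oplus Y$ implies $X\cong Y$ for all finitely generated projective modules $X,Y$.
\end{definition}

Rings of stable range one, purely infinite simple rings, Leavitt path algebras and Bergman's ring are all separative. For $a\in R$, let $C(a)$ be the ideal generated by the commutators $ap-pa$, where $p$ runs over the idempotents of $R$. Let $I(a)$ be the ideal generated by the idempotents lying in $C(a)$. The \textit{index} of a unit of $R/I$ is its image under the connecting map $K_1(R/I)\to K_0(I)$.

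\begin{theorem}\label{thm:main}
Let $R$ be a separative exchange ring and $a\in R$. The image $\bar a$ of $a$ in $R/I(a)$ is always clean, and the following are equivalent.
\begin{enumerate}
\item $a$ is clean in $R$.
\item There are an idempotent $p\in R$ and a unit $u\in R$ with $a-p-u\in I(a)$.
\item $\bar a$ is the sum of an idempotent and a unit of index zero.
\end{enumerate}
\end{theorem}

Bergman's ring fails to be clean because of a nonzero Fredholm index (Remark \ref{rem:bergman}). Theorem \ref{thm:main} shows that every failure of cleanness in a separative exchange ring is of this kind. Connections between cleanness and the lifting of units were studied earlier by \v{S}ter \cite{S13}, and the passage from (3) to (2) is a theorem of Perera \cite{P00}. The new implication is $(2)\Rightarrow(1)$. It has the following consequences.

\begin{theorem}\label{thm:classes}
A separative exchange ring is clean if it satisfies one of the following conditions.
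\begin{enumerate}
\item Units lift modulo every ideal.
\item It is a complex Banach algebra.
\end{enumerate}
In particular, simple separative exchange rings and purely infinite simple rings are clean.
\end{theorem}

The Leavitt path algebra $L_K(\Gamma)$ of a graph $\Gamma$ is an exchange ring exactly when $\Gamma$ satisfies Condition (K) \cite{APS06,G09}. Cleanness conditions for these algebras were studied by Abrams and Rangaswamy \cite{AR10} for acyclic graphs, and by Va\v{s} \cite{V21} in the graded setting. To our knowledge, the next theorem is new even for $L_K(1,2)$.

\begin{theorem}\label{thm:lpa}
Let $K$ be a field and $\Gamma$ a graph. Then $\Gamma$ satisfies Condition (K) if and only if $cL_K(\Gamma)c$ is clean for every finite sum $c$ of distinct vertices. In particular, a unital Leavitt path algebra is clean if and only if its graph satisfies Condition (K).
\end{theorem}

The method comes from \cite[Proposition 3.3 and Lemmas 4.1, 5.1]{CHWYZ22}. There the kernel of the idempotent is fixed to be a subspace on which the operator is bounded below. The off-diagonal entry of the idempotent is then still arbitrary, and it is used to move the rest of the range into a complementary position. When the two defect spaces do not match, a non-compact off-diagonal corner of the operator absorbs the difference. Here we replace spectral projections by exchange idempotents and the two projections theorem by cancellation. The ideal $I(a)$ measures how much can be absorbed.

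Section \ref{sec:sr1} contains the short proof of Theorem \ref{thm:sr1}. Section \ref{sec:aux} develops the tools for Theorem \ref{thm:main}, which is proved in Section \ref{sec:main}. Theorems \ref{thm:classes} and \ref{thm:lpa} are deduced in Sections \ref{sec:classes} and \ref{sec:lpa}. Section \ref{sec:remarks} discusses Bergman's example and what remains open.

\section{Exchange rings of stable range one are clean}\label{sec:sr1}

Rings are unital, except for Leavitt path algebras, and modules are right modules. We let $R$ act on $R_R$ by left multiplication. Thus $\ker w$ is the right annihilator of $w$, $\coker w=R/wR$, and $w$ is regular if and only if $wR$ is a direct summand of $R$. The Jacobson radical is denoted by $J(R)$. For an idempotent $e$, put
\[
\CP(e):=1-e+eR(1-e).
\]
Every element of $\CP(e)$ is an idempotent with kernel $eR$.

We use the following facts from \cite[Sections 1 and 2]{N77} without further comment. Clean rings are exchange rings. The exchange property is left-right symmetric and passes to corners and quotients. In an exchange ring, idempotents lift modulo every ideal, and every left ideal not contained in $J(R)$ contains a nonzero idempotent.

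\begin{lemma}\label{lem:kernel}
Let $f=ax$ be an idempotent, where $x=xf$. Then $e:=xa$ is an idempotent, $eR=xR$, $e=xae$, and $a$ maps $eR$ isomorphically onto $fR$.
\end{lemma}

\begin{proof}
Since $xax=x$, we have $e^2=e$ and $ex=x$. Hence $eR=xR$ and $aeR=fR$. The identity $xae=e$ shows that $a$ is injective on $eR$.
\end{proof}

Corners of a ring of stable range one have stable range one \cite{Va84}, and a module whose endomorphism ring has stable range one cancels from direct sums \cite{E73}. The next proof combines Lemma \ref{lem:kernel} with the standard construction of common complements over such rings; compare \cite{CK01,GGK14}.

\begin{proposition}\label{prop:sr1}
Let $R$ have stable range one and let $a,b\in R$. If there is an idempotent $f\in aR$ with $1-f\in(a+b)R$, then $a+bp$ is a unit for some idempotent $p$.
\end{proposition}

\begin{proof}
Write $f=ax$ with $x=xf$, and let $e=xa$. By Lemma \ref{lem:kernel}, $eR\cong fR$. By cancellation there is an isomorphism $j:(1-f)R\to(1-e)R$, which we regard as an element of $(1-e)R(1-f)$. Let $\psi=j(1-f)(a+b)$. Since $1-f\in(a+b)R$, we have $\psi R=(1-e)R$. Choose $s\in R(1-e)$ with $\psi s=1-e$. In the ring $S=(1-e)R(1-e)$ this reads
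\[
\psi(1-e)\cdot(1-e)s+\psi es=1-e.
\]
As $S$ has stable range one, there is $t\in S$ such that $\psi(1-e)+\psi est$ is a unit of $S$. Put $p=1-e+est\in\CP(e)$. Then $\psi p$ is a unit of $S$, and $p$ maps $(1-e)R$ isomorphically onto $pR$. Therefore $(1-f)(a+b)$ maps $pR$ isomorphically onto $(1-f)R$.

Now $R=eR\oplus pR$. On $eR$, the element $a+bp$ acts as $a$, so it maps $eR$ isomorphically onto $fR$. On $pR$ it acts as $a+b$, so it induces an isomorphism $pR\to R/fR$. Hence $a+bp$ is a unit.
\end{proof}

\begin{restated}{\ref{thm:sr1}}
A unital ring is an exchange ring of stable range one if and only if it has idempotent stable range one. In particular, every exchange ring of stable range one is clean. Moreover, in any ring of stable range one, every suitable element is clean.
\end{restated}

\begin{proof}
Let $R$ be an exchange ring of stable range one, and suppose that $aR+bR=R$. Then $ax+(a+b)y=1$ for some $x,y$. Since $ax$ is suitable, there is an idempotent $f\in aR$ with $1-f\in(a+b)R$, and Proposition \ref{prop:sr1} applies. Conversely, a ring of idempotent stable range one has stable range one. Taking $b=-1$ shows that it is clean, and hence an exchange ring. The last assertion is Proposition \ref{prop:sr1} with $b=-1$.
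\end{proof}

\section{Auxiliary results}\label{sec:aux}

No cancellation hypothesis is used in this section. As $p$ runs over $\CP(e)$, the element $a-p$ runs over a coset of $eR(1-e)$. We first examine when such a coset contains a unit.

\begin{definition}
Let $e$ be an idempotent. An element $w$ is \textit{$e$-admissible} if $e\in Rwe$ and $wR+eR=R$.
\end{definition}

Admissibility is unchanged when an element of $eR(1-e)$ is added to $w$. If $p\in\CP(e)$, then $pe=0$ and $1-p\in eR$. Hence $a-p$ is $e$-admissible if and only if
\begin{equation}\label{eq:adm}
e\in Rae\quad\text{and}\quad (1-a)R+eR=R.
\end{equation}

\begin{lemma}\label{lem:complete}
Let $w$ be regular and $e$-admissible. If $\ker w\cong\coker w$, then $w+\theta$ is a unit for some $\theta\in eR(1-e)$.
\end{lemma}

\begin{proof}
Choose $\ell$ with $\ell we=e$ and an idempotent $k$ with $kR=\ker w$. Let $\rho=k(1-\ell w)$. Then $\rho k=k$ and $\rho\in kR$, so $\rho$ is an idempotent with $\rho R=\ker w$. Also $\rho e=0$.

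The map $eR\to R/wR$ is a surjection onto a projective module, so $R=wR\oplus N$ for some submodule $N\subseteq eR$. By hypothesis there is an isomorphism $j:\rho R\to N$. The endomorphism $\theta=j\circ\rho$ of $R_R$ lies in $eR(1-e)$. The element $w+\theta$ maps $\rho R$ isomorphically onto $N$, and it maps $(1-\rho)R$ isomorphically onto $wR$. So it is a unit.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $I$ be an ideal of an exchange ring $R$. If $w$ is $e$-admissible and invertible modulo $I$, then $w+\theta$ is regular for some $\theta\in eI(1-e)$.
\end{lemma}

\begin{proof}
Choose $v,s_0,t_0$ with $i:=1-wv\in I$ and $ws_0+et_0=1$. Then $w(v+s_0i)+et_0i=1$. Hence there is an idempotent $f\in et_0iR\subseteq eI$ with $1-f\in wR$. Write $1-f=ws$ with $s=s(1-f)$. Then $sws=s$, so $k:=1-sw$ is an idempotent, and $wk=fw\in fR$.

Choose $\ell$ with $\ell we=e$. Since $(1-\ell w)e=0$, we have
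\[
k=k\ell wk+k(1-\ell w)(1-e)k.
\]
The left-handed exchange property of $kRk$ gives an idempotent $h\in kRk$ such that
\[
h=xwk,\qquad k-h=y(1-e)k
\]
for some $x\in R$ and $y\in(k-h)R$. Let $\theta=-wy(1-e)$ and $w'=w+\theta$. Since $y=ky$, we have $\theta\in fR(1-e)\subseteq eI(1-e)$.

Note that $w'k=wk-w(k-h)=wh$. As $1=sw+k$, it follows that $w'R=w'sR+whR$. From $(1-f)w's=1-f$ and $s=s(1-f)$ we obtain $R=w'sR\oplus fR$. Finally, $wh\in fR$, and $wh$ is regular because $xwh=h$. Thus $whR$ is a direct summand of $fR$, and $w'R$ is a direct summand of $R$.
\end{proof}

The existence of an idempotent satisfying \eqref{eq:adm} is a weak form of the two-sided exchange theorem of Khurana, Lam and Nielsen \cite{KLN15}. We need a version relative to an ideal.

\begin{proposition}\label{prop:lift}
Let $I$ be an ideal of an exchange ring $R$, let $a\in R$, and let $\varepsilon\in\bar R=R/I$ be an idempotent such that $\bar a-\varepsilon$ is a unit. Then there are an idempotent $e\in R$ and $p\in\CP(e)$ such that $\bar p=\varepsilon$ and $a-p$ is regular and $e$-admissible.
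\end{proposition}

\begin{proof}
Let $d=1-\varepsilon$ and $v=(\bar a-\varepsilon)^{-1}$. Then $\bar ad=v^{-1}d$ and $(\bar a-1)\varepsilon=v^{-1}\varepsilon$. Hence
\[
\bar a\cdot dv+(1-\bar a)(-\varepsilon v)=1,
\]
and $\varphi:=\bar adv=v^{-1}dv$ is an idempotent. Lift $dv$ and $-\varepsilon v$ to $x_0$ and $y_0$. After adding $1-ax_0-(1-a)y_0\in I$ to both lifts, we may assume that $ax_0+(1-a)y_0=1$.

Choose an idempotent $f=ax_0t$ with $1-f\in(1-ax_0)R\subseteq(1-a)R$. Since $\bar f\in\varphi\bar R$ and $1-\bar f\in(1-\varphi)\bar R$, we have $\bar f=\varphi$. Let $x=x_0tf$. Using $\bar x_0\varphi=\bar x_0$ and $\varphi\bar t=\bar f=\varphi$, we find $\bar x=\bar x_0=dv$. By Lemma \ref{lem:kernel}, $e=xa$ is an idempotent with $e\in Rae$ and $eR=xR$. Moreover,
\[
R=axR+(1-a)R\subseteq xR+(1-a)R,
\]
so \eqref{eq:adm} holds.

Since $\bar e\bar R=d\bar R$, we have $d=\bar e+\bar ed(1-\bar e)$. Hence $\varepsilon$ lifts to some $p_0\in\CP(e)$. Apply Lemma \ref{lem:regular} to $w=a-p_0$ and take $p=p_0-\theta$.
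\end{proof}

The next lemma expresses the familiar fact that a unit has index zero. Two homomorphisms are called \textit{equivalent} if they differ by isomorphisms on both sides.

\begin{lemma}\label{lem:index}
Let $g$ be an idempotent, $w$ a regular element and $u$ a unit with $w-u\in RgR$. Then there are an integer $n\geq1$ and a module $Z$ such that
\[
\ker w\oplus Z\cong(gR)^n\cong\coker w\oplus Z.
\]
\end{lemma}

\begin{proof}
We can write $u^{-1}w=1-\xi\eta$ with homomorphisms $\eta:R\to(gR)^n$ and $\xi:(gR)^n\to R$. The endomorphism $\left(\begin{smallmatrix}1&\xi\\ \eta&1\end{smallmatrix}\right)$ of $R\oplus(gR)^n$ is equivalent both to $(1-\xi\eta)\oplus1$ and to $1\oplus(1-\eta\xi)$. Hence $1-\eta\xi$ is a regular endomorphism of $(gR)^n$, and its kernel and cokernel are isomorphic to those of $w$. Take $Z$ to be its image.
\end{proof}

We now describe $I(a)$. The following notion plays the part of the non-compact off-diagonal corners in \cite{CHWYZ22}.

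\begin{definition}
An idempotent $g$ is \textit{displaced by $a$} if $g\in R(1-g)ag$.
\end{definition}

\begin{lemma}\label{lem:normal}
Let $g$ be displaced by $a$. After replacing $g$ by an idempotent that generates the same right ideal, we can find an idempotent $q\in RgR$ orthogonal to $g$ and an element $y\in gRq$ such that
\begin{equation}\label{eq:normal}
yag=g,\qquad ay=q,\qquad ag=qag.
\end{equation}
In particular, $a$ maps $gR$ isomorphically onto $qR$.
\end{lemma}

\begin{proof}
Choose $y\in gR(1-g)$ with $yag=g$. Then $yay=y$, so $q:=ay$ is an idempotent with $qg=0$, $yq=y$ and $qag=ag$. The element $g'=g(1-q)$ is an idempotent orthogonal to $q$, and $g'g=g$. Thus $g'R=gR$ and $y\in g'Rq$, and \eqref{eq:normal} holds with $g'$ in place of $g$.
\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $R$ be an exchange ring and let $g$ be displaced by $a$. Every idempotent $h$ of $R/RgR$ that is displaced by the image of $a$ lifts to an idempotent $g_1$ that is displaced by $a$ and satisfies $g\in Rg_1R$.
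\end{lemma}

\begin{proof}
Put $I=RgR$. Take $g,q,y$ as in Lemma \ref{lem:normal} and let $r=1-g-q$. The exchange ring $rRr$ maps onto $R/I$, so $h$ lifts to an idempotent $h_0\in rRr$. Since $h$ is displaced, there is $y_0\in h_0R(r-h_0)$ such that $t:=y_0ah_0$ is congruent to $h_0$ modulo $I$. The exchange property of $h_0Rh_0$ gives an idempotent $h_1=xt$, with $x\in h_1Rh_0$, such that $h_0-h_1\in R(h_0-t)\subseteq I$. Let $y_1=xy_0$. Then
\[
y_1ah_1=h_1,\qquad y_1g=y_1q=y_1h_1=0.
\]
The idempotent $g_1=g+h_1$ lifts $h$, and $g=gg_1$. We have $(y+y_1)g_1=0$. Since $y_1ag=y_1qag=0$, we also have
\[
(y+y_1)ag_1=g_1+yah_1.
\]
As $yah_1\in gRh_1$, the right-hand side is a unit of $g_1Rg_1$. Therefore $g_1\in R(1-g_1)ag_1$.
\end{proof}

\begin{proposition}\label{prop:ideal}
Let $R$ be an exchange ring and $a\in R$. Let $\bar a$ be the image of $a$ in $\bar R=R/I(a)$.
\begin{enumerate}
\item $I(a)$ is the union of the ideals $RgR$ with $g$ displaced by $a$.
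\item $\bar a$ commutes modulo $J(\bar R)$ with every idempotent of $\bar R$.
\item $\bar a$ is clean in $\bar R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be the union in (1). Displaced idempotents remain displaced in quotients, so Lemma \ref{lem:enlarge} shows that the union is directed. Hence $D$ is an ideal. If $g$ is displaced by $a$, then $g\in R(1-g)(ag-ga)\subseteq C(a)$. Thus $D\subseteq I(a)$.

Let $T=R/D$ and let $z$ be the image of $a$ in $T$. We claim that $z$ displaces no nonzero idempotent. Indeed, lift a displaced idempotent of $T$ to an idempotent $h\in R$. Then $h-x(1-h)ah\in RgR$ for some $x\in R$ and some $g$ displaced by $a$. By Lemma \ref{lem:enlarge}, $h\in D$, as claimed.

Let $m\in T$ be an idempotent, and suppose that $(1-m)zm\notin J(T)$. Then there is a nonzero idempotent $h'=x(1-m)zm$ with $x\in T$. The element $h=mh'$ is an idempotent of $mTm$, and it is nonzero because $h'h=h'$. Moreover,
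\[
h=h^2=mx(1-m)zh=mx(1-m)(1-h)zh,
\]
which contradicts the claim. Hence $(1-m)zm\in J(T)$ for every idempotent $m$. Applying this to $m$ and to $1-m$ gives $zm-mz\in J(T)$. So $C(a)$ maps into $J(T)$, and the idempotents of $C(a)$ lie in $D$. This proves (1) and (2).

For (3) we adapt the argument of \cite[Proposition 1.8]{N77}. Units and idempotents lift modulo $J(\bar R)$, so we may assume that $J(\bar R)=0$ and that $\bar a$ commutes with all idempotents. Choose an idempotent $f\in\bar a\bar R$ with $1-f\in(1-\bar a)\bar R$. Then $\bar ax=f$ for some $x\in f\bar Rf$. The idempotent $m=f-x\bar a\in f\bar Rf$ satisfies $\bar am=0$, so $m=m\bar ax=\bar amx=0$. Hence $\bar af$ is a unit of $f\bar Rf$. Likewise, $(1-\bar a)(1-f)$ is a unit of $(1-f)\bar R(1-f)$. Thus $\bar a-(1-f)$ is a unit.
\end{proof}

\section{The index is the only obstruction}\label{sec:main}

We use separativity in the following equivalent form \cite[Lemma 2.1]{AGOP98}. Let $X,Y,Z$ be finitely generated projective modules such that $Z$ is isomorphic to a direct summand of $X^n$ and to a direct summand of $Y^n$ for some $n$. Then $X\oplus Z\cong Y\oplus Z$ implies $X\cong Y$.

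To be able to apply this, we choose the free entry of $p$ so that both the kernel and the cokernel of $a-p$ contain a copy of a displaced summand.

\begin{proposition}\label{prop:absorb}
Let $R$ be a separative exchange ring and let $g$ be displaced by $a$. If $a-p_0-u\in RgR$ for some idempotent $p_0$ and some unit $u$, then $a$ is clean.
\end{proposition}

\begin{proof}
Put $I=RgR$. Take $g,q,y$ as in Lemma \ref{lem:normal}, and let $r=1-g-q$ and $S=rRr$. We have $S/rIr\cong R/I$, and $rar\equiv a$ modulo $I$. Apply Proposition \ref{prop:lift} in $S$. We obtain an idempotent $e'\in S$ and an element $p'\in r-e'+e'S(r-e')$ such that $p'\equiv p_0$ modulo $I$ and
\[
w':=rar-p'
\]
is regular and $e'$-admissible in $S$. Choose $\ell\in e'S$ and $s,t\in S$ with
\[
\ell w'e'=e',\qquad w's+e't=r.
\]
Let $e=g+e'$, so that $1-e=q+(r-e')$. Define
\[
\beta=ga\ell\in gRr,\qquad \gamma=saq\in rRq.
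\]
Then $(gar-\beta w')e'=0$ and $raq-w'\gamma=e'taq$. Hence the three summands of
\[
\theta:=(gaq-\beta w'\gamma)+(gar-\beta w')+(raq-w'\gamma)
\]
lie in $gRq$, $gR(r-e')$ and $e'Rq$, respectively. In particular $\theta\in eI(1-e)$. It follows that
\[
p:=q+p'+\theta\in\CP(e),\qquad p\equiv p_0 \pmod I.
\]
With respect to $1=g+q+r$, the element $w:=a-p$ has the matrix
\[
w=\begin{pmatrix}
0&\beta w'\gamma&\beta w'\\
qag&qaq-q&qar\\
0&w'\gamma&w'
\end{pmatrix}.
\]

We check that $w$ is $e$-admissible. Since $wg=ag\in qR$, we have $ywg=g$ and $\ell wg=0$. Also $\ell we'=\ell w'e'=e'$. Thus $(y+\ell)we=e+ywe'$, which is a unit of $eRe$ because $ywe'\in gRe'$. So $e\in Rwe$. The right ideal $wR+eR$ contains $gR$, $e'R$ and $wgR=qR$. Since $wr-w'\in gR+qR$, it also contains $w'R+e'R=rR$. Hence it equals $R$.

Next we reduce $w$ by elementary operations. Subtract $\beta$ times the third row from the first row. Then subtract the third column times $\gamma$ from the second column. Finally, use the isomorphism $qag:gR\to qR$ to clear the rest of the second row. This shows that $w$ is equivalent to
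\[
\begin{pmatrix}
0&0&0\\
qag&0&0\\
0&0&w'
\end{pmatrix}.
\]
Therefore $w$ is regular, and
\[
\ker w\cong qR\oplus(rR\cap\ker w'),\qquad \coker w\cong gR\oplus(rR/w'R).
\]
So both $\ker w$ and $\coker w$ have a direct summand isomorphic to $gR$.

Since $w-u\in RgR$, Lemma \ref{lem:index} gives $\ker w\oplus Z\cong\coker w\oplus Z$, where $Z$ is isomorphic to a direct summand of $(gR)^n$. By separativity, $\ker w\cong\coker w$. Lemma \ref{lem:complete} now provides $\theta'\in eR(1-e)$ such that $w+\theta'=a-(p-\theta')$ is a unit. The element $p-\theta'$ lies in $\CP(e)$, so it is an idempotent.
\end{proof}

Perera's theorem \cite{P00} states that if $I$ is a separative exchange ideal of a unital ring $R$, then a unit of $R/I$ lifts to a unit of $R$ if and only if its index is zero. It applies to every ideal of a separative exchange ring. We need it only for condition (3) below.

\begin{restated}{\ref{thm:main}}
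Let $R$ be a separative exchange ring and $a\in R$. The image $\bar a$ of $a$ in $R/I(a)$ is always clean, and the following are equivalent.
\begin{enumerate}
\item $a$ is clean in $R$.
\item There are an idempotent $p\in R$ and a unit $u\in R$ with $a-p-u\in I(a)$.
\item $\bar a$ is the sum of an idempotent and a unit of index zero.
\end{enumerate}
\end{restated}

\begin{proof}
The first assertion is Proposition \ref{prop:ideal}(3). Clearly (1) implies (2). If (2) holds, then by Proposition \ref{prop:ideal}(1) we have $a-p-u\in RgR$ for some $g$ displaced by $a$, and Proposition \ref{prop:absorb} gives (1). Since idempotents lift modulo $I(a)$, the equivalence of (2) and (3) follows from Perera's theorem.
\end{proof}

\section{Simple rings and Banach algebras}\label{sec:classes}

To apply Theorem \ref{thm:main}, we have to understand the elements that commute with all idempotents. The following fact is standard.

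\begin{lemma}\label{lem:prime}
Let $S$ be a prime ring with an idempotent $m\neq0,1$. If $z\in S$ commutes with every idempotent, then $z$ is central.
\end{lemma}

\begin{proof}
If $y$ lies in $mS(1-m)$ or in $(1-m)Sm$, then $m+y$ is an idempotent, so $z$ commutes with $y$. Let $x\in mSm$. For $y\in mS(1-m)$, the element $z$ commutes with both $y$ and $xy$, so $(zx-xz)y=0$. Since $zx-xz\in mSm$, this gives $(zx-xz)S(1-m)=0$, and hence $zx=xz$. The corner $(1-m)S(1-m)$ is treated in the same way.
\end{proof}

\begin{restated}{\ref{thm:classes}}
A separative exchange ring is clean if it satisfies one of the following conditions.
\begin{enumerate}
\item Units lift modulo every ideal.
\item It is a complex Banach algebra.
\end{enumerate}
In particular, simple separative exchange rings and purely infinite simple rings are clean.
\end{restated}

\begin{proof}
Let $R$ be the ring and let $a\in R$. We verify condition (2) of Theorem \ref{thm:main}.

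{\bf Case 1.} The image of $a$ in $R/I(a)$ is clean, and we may lift both of its summands. This case covers simple rings. A purely infinite simple ring is an exchange ring by \cite{A04}. It is separative because the isomorphism classes of its nonzero finitely generated projective modules form a group under direct sum \cite{AGP02}.

{\bf Case 2.} We may assume that $I(a)\neq R$. Let $B$ be the quotient of $R$ by the closure of $I(a)$, and let $z$ be the image of $a$ in $B$. Let $\Fp$ be a primitive ideal of $B$. By Proposition \ref{prop:ideal}(2), $z$ commutes with all idempotents of $B/\Fp$. If $B/\Fp$ has no nontrivial idempotent, then it is a semiprimitive local ring, hence a division algebra, hence $\C$. Otherwise $z$ is central in $B/\Fp$ by Lemma \ref{lem:prime}, and the center of a primitive complex Banach algebra is $\C$. In both cases $z-\lambda(\Fp)\in\Fp$ for a scalar $\lambda(\Fp)$ with $|\lambda(\Fp)|\leq\|z\|$.

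For $X\subseteq\C$, let $N(X)$ be the intersection of the primitive ideals $\Fp$ with $\lambda(\Fp)\in X$, an empty intersection being $B$. Let $\alpha\neq\beta$ be complex numbers. The exchange property gives an idempotent $f=(z-\alpha)x$ with $1-f\in(z-\beta)B$. If $f\notin\Fp$, then
\[
1\leq\|f+\Fp\|\leq|\lambda(\Fp)-\alpha|\,\|x\|.
\]
So $f\in N(U)$ for some neighborhood $U$ of $\alpha$. Similarly, $1-f\in N(V)$ for some neighborhood $V$ of $\beta$. Hence $N(U)+N(V)=B$.

We have $N(X\cup X')=N(X)\cap N(X')$, and an ideal comaximal with two ideals is comaximal with their intersection. By compactness, $N(X)+N(Y)=B$ for all disjoint compact sets $X,Y$. Take $X=[1,\rho]$ and $Y=[-\rho,0]$, where $\rho=\|z\|+1$. By the exchange property there is an idempotent $\varepsilon\in N(X)$ with $1-\varepsilon\in N(Y)$. For $s\geq0$, let
\[
z_s=(z-1-s)\varepsilon+(z+s)(1-\varepsilon).
\]
If $\lambda(\Fp)=1+s$, then $\varepsilon\in\Fp$. If $\lambda(\Fp)=-s$, then $1-\varepsilon\in\Fp$. Hence $z_s$ is invertible modulo every primitive ideal, so it is invertible in $B$. We have $z_0=z-\varepsilon$, and $z_s/(1+s)$ tends to $1-2\varepsilon=\exp(i\pi\varepsilon)$ as $s\to\infty$. Therefore $z-\varepsilon$ lies in the identity component of the unit group of $B$. It is thus a product of exponentials, and it lifts to a unit $u\in R$.

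Lift $\varepsilon$ to an idempotent $p\in R$. Then $a-p-u$ lies in the closure of $I(a)$. Choose $j\in I(a)$ with $\|a-p-u-j\|<\|u^{-1}\|^{-1}$. Then $a-p-j$ is a unit, as required.
\end{proof}

\section{Clean Leavitt path algebras}\label{sec:lpa}

Units need not lift modulo the ideals of a Leavitt path algebra. However, the particular units that occur in Theorem \ref{thm:main} can be chosen to be linear combinations of orthogonal idempotents, and these do lift.

\begin{proposition}\label{prop:scalar}
Let $R$ be a separative exchange algebra over a field $K$. Suppose that every quotient of $R$ is semiprimitive, and that in every prime quotient only the scalars commute with all idempotents. Then $R$ is clean.
\end{proposition}

\begin{proof}
Let $a\in R$. We may assume that $\bar R=R/I(a)$ is nonzero. By Proposition \ref{prop:ideal}(2) and the hypotheses, $\bar a$ becomes a scalar in every prime quotient of $\bar R$.

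Let $\Sigma$ be the multiplicative set generated by the elements $\bar a-\lambda$ with $\lambda\in K$. If $0\notin\Sigma$, then an ideal maximal among those disjoint from $\Sigma$ is prime. It therefore contains some $\bar a-\lambda$, which is absurd. So $\prod_{i=1}^n(\bar a-\lambda_i)^{k_i}=0$ for some distinct $\lambda_1,\dots,\lambda_n\in K$. It follows that $\prod_i(\bar a-\lambda_i)$ lies in every prime ideal, so it is zero.

Hence $\bar a=\sum_i\lambda_i\varepsilon_i$ for orthogonal idempotents $\varepsilon_i$ with sum $1$. Lift them to orthogonal idempotents $e_i\in R$ with sum $1$. Let $p=e_i$ if $\lambda_i=0$, and let $p=0$ if no $\lambda_i$ vanishes. Then $u=\sum_i\lambda_ie_i-p$ is a unit and $a-p-u\in I(a)$. By Theorem \ref{thm:main}, $a$ is clean.
\end{proof}

We follow the notation of \cite{AAS17}. A graph satisfies \textit{Condition (K)} if no vertex is the base of exactly one closed simple path. It satisfies \textit{Condition (L)} if every cycle, or equivalently every closed path of positive length, has an exit. The following facts hold for an arbitrary graph $\Gamma$ and can be found in \cite[Chapters 2 and 3]{AAS17}.
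\begin{enumerate}
\item[(L1)] $\Gamma$ satisfies Condition (K) if and only if $cL_K(\Gamma)c$ is an exchange ring for every finite sum $c$ of distinct vertices \cite{APS06,G09}.
\item[(L2)] $L_K(\Gamma)$ is semiprimitive and separative \cite{AMP07,G09}. Hence so are its corners.
\item[(L3)] If $\Gamma$ satisfies Condition (K), then every quotient of $L_K(\Gamma)$ is isomorphic to $L_K(\Lambda)$ for a graph $\Lambda$ satisfying Condition (L). Under this isomorphism, finite sums of distinct vertices go to finite sums of distinct vertices \cite{T07}.
\item[(L4)] If $\Lambda$ satisfies Condition (L) and $0\neq z\in L_K(\Lambda)$, then $\mu^*z\nu=\lambda v$ for some paths $\mu,\nu$, a vertex $v$ and a nonzero $\lambda\in K$ (the Reduction Theorem).
\end{enumerate}

\begin{restated}{\ref{thm:lpa}}
Let $K$ be a field and $\Gamma$ a graph. Then $\Gamma$ satisfies Condition (K) if and only if $cL_K(\Gamma)c$ is clean for every finite sum $c$ of distinct vertices. In particular, a unital Leavitt path algebra is clean if and only if its graph satisfies Condition (K).
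\end{restated}

\begin{proof}
Clean rings are exchange rings, so Condition (K) is necessary by (L1). If $L_K(\Gamma)$ is unital and clean, then all its corners are exchange rings, so Condition (K) holds in this case too.

Now assume Condition (K), and let $R=cL_K(\Gamma)c$. This is a separative exchange ring by (L1) and (L2). Every ideal of $R$ is the intersection of $R$ with an ideal of $L_K(\Gamma)$. By (L3), every quotient of $R$ therefore has the form $S=c'L_K(\Lambda)c'$, where $\Lambda$ satisfies Condition (L) and $c'$ is a finite sum of distinct vertices. Such a ring is semiprimitive by (L2). In view of Proposition \ref{prop:scalar}, it remains to show that if $S$ is prime and $0\neq z\in S$ commutes with all idempotents of $S$, then $z$ is a scalar.

Choose $\mu,\nu,v,\lambda$ as in (L4). Both paths end at $v$, and both start at vertices occurring in $c'$. So $m=\mu\mu^*$ and $n=\nu\nu^*$ are commuting idempotents of $S$, and
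\[
zmn=mzn=\lambda\mu\nu^*\neq0.
\]
Thus $n\mu\nu^*=\mu\nu^*=\mu\nu^*m$. Multiply the first equality by $\nu\mu^*$ on the right and the second by $\nu\mu^*$ on the left. This gives $nm=m$ and $nm=n$, so $m=n$.

Since $\mu^*\nu\neq0$, one of the two paths extends the other, say $\nu=\mu\gamma$. Then $\gamma$ is a closed path at $v$ with $\gamma\gamma^*=\mu^*n\mu=v$. Suppose that $\gamma$ has positive length. Following $\gamma$ and then leaving by an exit gives a path $\delta$ starting at $v$ with $\gamma^*\delta=0$. Then $\delta=v\delta=0$, which is false. So $\mu=\nu$ and $(z-\lambda c')m=0$.

If $m=c'$, then $z=\lambda c'$. Otherwise $z$ is central by Lemma \ref{lem:prime}. Then $(z-\lambda c')Sm=0$, and again $z=\lambda c'$ because $S$ is prime.
\end{proof}

\section{Questions and remarks}\label{sec:remarks}

The index condition in Theorem \ref{thm:main} cannot be omitted, as Bergman's example shows.

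\begin{remark}\label{rem:bergman}
Let $F$ be a field. Let $Q$ be the ring of $F$-linear operators on $F[[t]]$ that agree, on some subspace $t^nF[[t]]$, with multiplication by a Laurent series. This is a regular ring; see \cite{H77,S12}. The operators whose Laurent series is zero form an ideal $I$ consisting of finite rank operators, and $Q/I\cong F((t))$. The ring $Q$ is separative by the extension theorem of \cite{AGOP98}.

An operator with nonzero Laurent series $s$ is Fredholm, and its index is minus the order of $s$. Let $a$ lift $t^{-1}$. Since $Q/I$ is a field, $I(a)\subseteq I$, and every idempotent $p$ is congruent to $0$ or $1$ modulo $I$. Hence $a-p$ always has Fredholm index $1$, and it is never congruent to a unit.
\end{remark}

\begin{remark}
Theorem \ref{thm:classes}(2) requires no involution, but it does require separativity. The theorem of Cui, Ma and Yuan \cite{CMY26} for C$^*$-algebras of real rank zero needs no cancellation hypothesis and comes with norm bounds, so it is not a consequence of our results.
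\end{remark}

In the proof that (2) implies (1) in Theorem \ref{thm:main}, separativity is used only once, to cancel the module $Z$ at the end of Proposition \ref{prop:absorb}. We do not know whether this step can be avoided.

\begin{question}
Are conditions (1) and (2) of Theorem \ref{thm:main} equivalent in every exchange ring? In particular, is every simple exchange ring clean, and is every exchange complex Banach algebra clean?
\end{question}

\end{document}
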